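\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\om}{\omega}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subseteq}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\concat}{{}^{\frown}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{Cardinal sequences of locally compact scattered spaces under PFA}
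\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Proper Forcing Axiom decides which sequences with values in
$\{\om,\om_1\}$, of any length, are cardinal sequences of locally compact scattered
Hausdorff spaces (LCS spaces). They are the sequences of length less than $\om_3$ which end
fewer than $\om_2$ steps after each countable term. In particular, PFA implies that there is
no thin-very tall space, and that there is an LCS space of width $\om_1$ and height $\om_2$.
Under the same axiom we characterize the cardinal sequences
$\seq{\kappa_\alpha:\alpha<\om_2}$ of LCS spaces which consist of uncountable regular cardinals.
\end{abstract}

\maketitle

\section{Introduction}

For a space $X$ and an ordinal $\alpha$, let $X^{(\alpha)}$ be the $\alpha$th
Cantor--Bendixson derivative of $X$. The isolated points of $X^{(\alpha)}$ form the
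{\em level} $I_\alpha(X)$. The space is {\em scattered} if some derivative is empty, and the
index of the first empty derivative is its {\em height}. The {\em cardinal sequence} of a
scattered space lists the sizes of its infinite levels, and the {\em width} is the supremum
of these sizes. An {\em LCS space} is a locally compact scattered Hausdorff space. We write
$\mc C(\delta)$ for the class of cardinal sequences of length $\delta$ of LCS spaces or,
equivalently, of superatomic Boolean algebras. The constant sequence with value $\kappa$ and
length $\delta$ is denoted by $\seq\kappa_\delta$.

Juh\'asz and Weiss proved in \cite{JW78} that $\seq\om_\delta\in\mc C(\delta)$ for all
$\delta<\om_2$, and in \cite{JW} they described $\mc C(\om_1)$ in terms of cardinal arithmetic.
Much of the later work concerns length $\om_2$, and above all the following two questions.
\begin{enumerate}[(Q1)]
\item Is there a {\em thin-very tall} space, that is, an LCS space of width $\om$ and height $\om_2$?
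\item Is there an LCS space of width $\om_1$ and height $\om_2$?
\end{enumerate}
The answer to (Q1) is negative under CH. It remains negative after adding Cohen reals
\cite{Ju,JSSS04} or random reals \cite{Ku} to a model of CH; these proofs rest on the
symmetries of the forcing. On the other hand, Baumgartner and Shelah \cite{BS} forced a
thin-very tall space, and Soukup \cite{So} obtained a model with large continuum in which
every sequence of length $\om_2$ of infinite cardinals $\le 2^\om$ is realized. Whether
(Q2) has a positive answer in ZFC is an old question, see \cite{JSSS03}. Such spaces were
obtained by forcing, see \cite{Ma}, and from a morass by Koepke and Mart\'{\i}nez \cite{KM}.

Mart\'{\i}nez and Soukup studied the parallel problems for locally Lindel\"of scattered
Hausdorff P-spaces (LLSP spaces). In \cite{MS22} they built an LLSP space of width $\om_1$
and height $\om_2$ in ZFC. In \cite{MS24} they looked for a Juh\'asz--Weiss theorem at length
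$\om_2$. The natural candidate is the condition that $\kappa_\beta\le\kappa_\alpha^{\om_1}$ for
all $\alpha<\beta<\om_2$, and they showed that it consistently fails to describe the cardinal
sequences of LLSP spaces.

Here we return to LCS spaces and show that the Proper Forcing Axiom (PFA) settles both
questions, (Q1) negatively and (Q2) positively. In fact it determines all cardinal sequences
of spaces of width at most $\om_1$.

\begin{theorem}[PFA]\label{tm:main}
A sequence $s:\delta\to\{\om,\om_1\}$ belongs to $\mc C(\delta)$ iff $\delta<\om_3$ and
$\delta<\alpha+\om_2$ for every $\alpha$ with $s(\alpha)=\om$.
\end{theorem}

Moreover, for regular cardinals the condition considered in \cite{MS24} becomes a
characterization in the locally compact setting.

\begin{theorem}[PFA]\label{tm:regular}
A sequence $\seq{\kappa_\alpha:\alpha<\om_2}$ of uncountable regular cardinals belongs to
$\mc C(\om_2)$ iff $\kappa_\beta\le\kappa_\alpha^{\om_1}$ whenever $\alpha<\beta<\om_2$.
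\end{theorem}

In Section \ref{sc:chain} we derive from PFA a principle about chains of countable models.
In Section \ref{sc:restr} we use it to prove the main restriction, Theorem \ref{tm:sep}: a
separable LCS space of width at most $\om_1$ has height less than $\om_2$. Roughly speaking,
we find a model $M$ of size $\om_1$ which can reconstruct every point of level $M\cap\om_2$,
although no such point can belong to $M$. In Section \ref{sc:constr} we construct spaces of
width $\om_1$ and of every height below $\om_3$. The two characterizations are deduced in
Section \ref{sc:char}.

We use the following known consequences of PFA: the equalities
$\mathfrak p=\mathfrak b=2^{\om_1}=\om_2$ (see \cite{Je}), the P-ideal dichotomy
\cite{AT,To00}, and the Singular Cardinal Hypothesis \cite{Vi}.

If $x\in I_\alpha(X)$, we call $\alpha$ the {\em rank} of $x$ and write $\rk(x)=\alpha$. A
{\em cone} at $x$ is a compact open neighborhood of $x$ whose other points have smaller rank.
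Every point of an LCS space has a cone, and $I_\alpha(X)$ is dense in $X^{(\alpha)}$.

\section{Chains of models from inseparable families}\label{sc:chain}

Fix a regular cardinal $\theta>2^\om$ and a parameter in $H_\theta$. A {\em model} is a
countable elementary submodel of $H_\theta$ containing this parameter. A {\em chain} is a
sequence $\seq{N_\xi:\xi<\eta}$ of models such that $N_\xi\in N_{\xi+1}$, and
$N_\xi=\bigcup_{\zeta<\xi}N_\zeta$ for limit $\xi$. Let $\mbb P$ be the set of chains of
countable successor length, ordered by end-extension.

For $a,a'\subs\om^{<\om}$ we identify $a\times a'$ with $\{s\concat s':s\in a,\ s'\in a'\}$,
and we identify $\om^1$ with $\om$.

\begin{definition}\label{df:insep}
In this section a {\em pair} means a pair $(a,b)$ of subsets of $\om^k$ for some
$1\le k<\om$, called its {\em arity}. A set $A\subs\om^{<\om}$ {\em separates} $(a,b)$ if
$a\subs A$ and $A\cap b=\empt$. Given models $N\in N'$, a family $\mc R$ of pairs is
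{\em $(N,N')$-inseparable} if
\begin{enumerate}[(a)]
\item $(a\times a',b\times b')\in\mc R$ whenever $(a,b),(a',b')\in\mc R$,
\item $a\in N'$ whenever $(a,b)\in\mc R$,
\item no $A\in N$ separates a member of $\mc R$.
\end{enumerate}
\end{definition}

The next theorem gives a chain along which (c) eventually holds for every set $A$, whether or
not $A$ belongs to one of the models.

\begin{theorem}[PFA]\label{tm:chain}
Assume that we are given an $(N,N')$-inseparable family $\mc R(N,N')$ for all models
$N\in N'$, a dense set $\mc D_w\subs\mbb P$ for each $w\in H_\theta$, and a function
$F:H_\theta\to H_\theta$. Then there is a chain $\seq{N_\xi:\xi<\om_1}$, with union $M$, such that
\begin{enumerate}[(1)]
\item for each $w\in M$ we have $F(w)\in M$, and some initial segment of the chain is in $\mc D_w$,
\item for each $A\subs\om^{<\om}$ there are only countably many $\xi$ such that $A$ separates
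a member of $\mc R(N_\xi,N_{\xi+1})\cap M$.
\end{enumerate}
\end{theorem}

We collapse $H_\theta$ and then split the pairs into countably many Luzin gaps. The use of a
chain of models covering the reals to prove the c.c.c.\ comes from the consistency proofs for
open colorings in \cite{ARS} and \cite{To89}.

\begin{proof}
The poset $\mbb P$ is $\sigma$-closed. Every condition has extensions of arbitrarily large
countable length whose last model contains any given element of $H_\theta$. So a generic
filter $G$ yields a chain $\seq{N_\xi:\xi<\om_1}$ with union $H_\theta^V$, and every subset of
$\om^{<\om}$ in $V[G]$ belongs to some $N_\xi$.

Work in $V[G]$. Let $\mbb Q$ consist of the finite partial functions $q$ from
\[
\{(\xi,a,b):\xi<\om_1,\ (a,b)\in\mc R(N_\xi,N_{\xi+1})\}
\]
to $\om$ such that, whenever $q(\xi,a,b)=q(\xi',a',b')$,
\begin{enumerate}[(i)]
\item if $\xi=\xi'$, then $a=a'$,
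\item if $\xi\ne\xi'$, then $a\cap b'\ne\empt$ or $a'\cap b\ne\empt$.
\end{enumerate}
The order is reverse inclusion. We call the values of $q$ colors. Any triple can be added to
the domain of a condition by giving it a new color.

\begin{claim}
$\mbb Q$ satisfies the c.c.c.
\end{claim}

\begin{proof}
Let $q_i\in\mbb Q$ for $i<\om_1$. After thinning out, we may write
$\dom(q_i)=\{(\xi^i_u,a^i_u,b^i_u):u<n\}$ and assume the following.
\begin{enumerate}[(A)]
\item The domains form a $\Delta$-system, and the $q_i$ agree on its kernel. The color and
the arity of the $u$th triple do not depend on $i$.
\item The sets $\sigma_i=\{\xi^i_u:u<n\}$ form a $\Delta$-system with kernel $\sigma$. The
truth values of $\xi^i_u\le\xi^i_v$ and of $\xi^i_u\in\sigma$ do not depend on $i$.
\item If $\xi^i_u\in\sigma$, then $\xi^i_u$ and $a^i_u$ do not depend on $i$.
\item For $u,v<n$, either $a^i_u\cap b^i_v=\empt$ for all $i$, or
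$\bigcap_{i<\om_1}(a^i_u\cap b^i_v)\ne\empt$.
\end{enumerate}
Here (C) uses Definition \ref{df:insep}(b). We first check that $q_i$ and $q_j$ are compatible
if $i\ne j$ and
\begin{equation}\label{eq:meet}
a^i_v\cap b^j_v\ne\empt\quad\text{for each $v$ with $\xi^i_v\notin\sigma$.}
\end{equation}
By (A), $q_i\cup q_j$ is a function. Suppose that the $u$th triple of $q_i$ and the $v$th
triple of $q_j$ have the same color. If $\xi^i_u\ne\xi^i_v$, then $\xi^i_u\ne\xi^j_v$, and (ii)
follows from (ii) for $q_i$ together with (D). If $\xi^i_u=\xi^i_v$, then $a^i_u=a^i_v$. When
this ordinal is in $\sigma$, (C) gives $\xi^i_u=\xi^j_v$ and $a^i_u=a^j_v$. Otherwise
$\xi^i_u\ne\xi^j_v$, and (ii) follows from \eqref{eq:meet}.

It remains to find $i\neq j$ satisfying \eqref{eq:meet}. Write
$\sigma_i\setm\sigma=\{\zeta^i_0<\dots<\zeta^i_{m-1}\}$; we may assume that $m>0$. For $r<m$
let $(c^i_r,d^i_r)$ be the product of the pairs $(a^i_v,b^i_v)$ with $\xi^i_v=\zeta^i_r$, taken
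in the order of the indices $v$. This pair belongs to $\mc R(N_{\zeta^i_r},N_{\zeta^i_r+1})$. Put
\[
E=\bigcup_{i<\om_1}c^i_0\times\dots\times c^i_{m-1}\subs\om^{<\om}.
\]
Choose $j$ such that $E\in N_{\zeta^j_0}$ and $E$ is already the union of the terms with $i<j$.
We drop the superscript $j$.

By downward recursion on $r\le m$ we find $e_r\in d_r\times\dots\times d_{m-1}$ such that
\[
c_0\times\dots\times c_{r-1}\times\{e_r\}\subs E.
\]
Let $e_m$ be the empty sequence. Given $e_{r+1}$, the set
\[
A=\{s\in\om^{<\om}:c_0\times\dots\times c_{r-1}\times\{s\concat e_{r+1}\}\subs E\}
\]
includes $c_r$. It belongs to $N_{\zeta_r}$, because $E,c_0,\dots,c_{r-1}$ do. By Definition
\ref{df:insep}(c) there is $s\in A\cap d_r$, and we put $e_r=s\concat e_{r+1}$.

Finally $e_0\in E$, so $e_0\in c^i_0\times\dots\times c^i_{m-1}$ for some $i<j$. Since the
arities match, this gives \eqref{eq:meet}.
\end{proof}

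Return to $V$. The iteration $\mbb P*\dot{\mbb Q}$ is proper. The conditions $(p,\check q)$
such that $\xi+1\in\dom(p)$ for each $\xi$ occurring in $q$ form a dense subset, and we use
only these. Fix an enumeration of each model in type $\om$. For $\xi,\eta<\om_1$ and $n<\om$,
consider the conditions $(p,\check q)$ with $\xi+1,\eta\in\dom(p)$ such that the $n$th
element $w$ of $p(\eta)$ satisfies:
\begin{itemize}
\item $F(w)$ is in the last model of $p$, and $p$ has an initial segment in $\mc D_w$,
\item if $w=(a,b)\in\mc R(p(\xi),p(\xi+1))$, then $(\xi,a,b)\in\dom(q)$.
\end{itemize}
This defines $\om_1$ dense sets. A filter meeting all of them gives a chain
$\seq{N_\xi:\xi<\om_1}$ satisfying (1). It also gives a coloring with countably many colors,
obeying (ii), of all triples $(\xi,a,b)$ with $(a,b)\in\mc R(N_\xi,N_{\xi+1})\cap M$.

If (2) failed for $A$, there would be triples $(\xi,a,b)$ and $(\xi',a',b')$ of the same color
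with $\xi\ne\xi'$, $a\cup a'\subs A$ and $(b\cup b')\cap A=\empt$. This contradicts (ii).
\end{proof}

\section{Restrictions imposed by a countable level}\label{sc:restr}

The aim of this section is the following result.

\begin{theorem}[PFA]\label{tm:sep}
Let $X$ be an LCS space with $I_0(X)$ countable, and let $\lambda\le\om_2$ be an ordinal with
$\cf(\lambda)>\om$. If $|I_\alpha(X)|\le\om_1$ for all $\alpha<\lambda$, then
$|I_{\le\lambda}(X)|\le\om_1$.
\end{theorem}

\begin{proof}
Assume that $X$ is a counterexample, and write $I_\alpha$ for $I_\alpha(X)$. Passing to an open
subspace, we are in one of two cases.

\smallskip
\noindent{\bf Case 1.} $\lambda<\om_2$, $X=I_{\le\lambda}$ and $|I_\lambda|=\om_2$.

\noindent{\bf Case 2.} $\lambda=\om_2$ and $X$ has height $\om_2$.
\smallskip

We treat them together for as long as possible. We may assume that $I_0=\om$. Fix a cone $U(y)$
at each $y\in X$. Cones have size at most $\om_1$, so every point of $X$ has character at most
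$\om_1$. Since $\mathfrak p>\om_1$, for each $z\in X\setm\om$ we can fix an infinite set
$a_z\subs\om$ converging to $z$.

Let $X^*=X\cup\{\infty\}$ be the one-point compactification. Closures are taken in $X^*$ and
its finite powers. Take $\theta$ large enough, and let the parameter of Section \ref{sc:chain}
code $X^*$, $\infty$, $\lambda$ and the maps $y\mapsto U(y)$ and $z\mapsto a_z$. For a model $N$ put
\[
\gamma(N)=\sup(N\cap\lambda)<\lambda.
\]

\subsection*{The inseparable families}

\begin{claim}\label{cl:proj}
For each model $N$ and each $z\in X$ there is a point $\pi_N(z)\in X^*\cap N$ such that $z$
lies in every open neighborhood of $\pi_N(z)$ which belongs to $N$. If $\pi_N(z)\ne\infty$, then
$\rk(\pi_N(z))\ge\rk(z)$.
\end{claim}

\begin{proof}
By elementarity, a compact set $K\subs X$ with $K\in N$ is covered by the cones $U(y)$ with
$y\in K\cap N$. So if $z\notin U(y)$ for all $y\in X\cap N$, we can take $\pi_N(z)=\infty$.
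Otherwise let $\pi_N(z)$ be a point $y\in X\cap N$ of least rank with $z\in U(y)$. If $V\in N$
is an open neighborhood of $y$, then $U(y)\setm V$ is covered by cones $U(y')$ with $y'\in N$
and $\rk(y')<\rk(y)$. Hence $z\in V$.
\end{proof}

Put $\Pi_N=\{(z,\pi_N(z)):z\in X\setm\om\}$. A {\em box} at $\bar z\in(X\setm\om)^k$ is a set
of the form $\prod_{l<k}(a_{z_l}\setm n_l)$, where $n_l<\om$. We call a set
$T\subs(X\setm\om)\times X^*$ {\em $N$-good} if the following holds:
\begin{quote}
if $1\le k<\om$ and $(z_l,t_l)\in T$ for $l<k$, repetitions being allowed, and
$B\in N\cap\mc P(\om^k)$ includes a box at $\bar z$, then $\bar t\in\overline B$.
\end{quote}
The empty set is $N$-good, and so are subsets and increasing unions of $N$-good sets. We write
$T(z)=\{t:(z,t)\in T\}$.

\begin{claim}\label{cl:good}
If $T$ is $N$-good, then so is $T\cup\Pi_N$.
\end{claim}

\begin{proof}
We first show that $\Pi_N$ is $N$-good. Let $B\in N$ include a box at $\bar z$, so that
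$\bar z\in\overline B$, and let $y_l=\pi_N(z_l)$. If $\bar y\notin\overline B$, then by
elementarity there are open sets $V_l\in N$ with $y_l\in V_l$ and $B\cap\prod_lV_l=\empt$. This
is impossible, because $z_l\in V_l$ for each $l$.

Now consider a tuple with entries from both sets. After permuting the coordinates, it consists
of $(z_l,t_l)\in T$ for $l<k$, followed by $(z'_l,y_l)\in\Pi_N$ for $l<m$. Let
$B\in N\cap\mc P(\om^{k+m})$ include $a\times a'$, where $a$ and $a'$ are boxes at $\bar z$ and
$\bar z'$. For $s\in\om^k$ put $B_s=\{s':s\concat s'\in B\}\in N$, and let
\[
B'=\{s\in\om^k:\bar y\in\overline{B_s}\}.
\]
Then $B'\in N$, since $\bar y\in N$. Also $a\subs B'$ by the previous paragraph. Therefore
$\bar t\in\overline{B'}$. As $B'\times\{\bar y\}\subs\overline B$, we obtain
$\bar t\concat\bar y\in\overline B$.
\end{proof}

Let $N\in N'$ be models and $Z=X\cap(N'\setm N)$. We fix an $N$-good set
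$T=T(N,N')\subs Z\times X$ such that for each $z\in Z$:
\begin{itemize}
\item[$(*)$] either $|T(z)|=\om_2$, or there is $T'\in[T]^{\le\om_1}$ such that
$T'\cup\{(z,t)\}$ is $N$-good for no $t\in X\setm T(z)$.
\end{itemize}
To obtain it, start from the empty set and carry out a recursion of length $\om_2$, taking
unions at limits and considering each $z\in Z$ at $\om_2$ stages. When $z$ is considered, add
a new element $(z,t)$ with $t\in X$ if this can be done while preserving $N$-goodness. If at
some stage it cannot, then the set built so far serves as $T'$.

Let $\mc R(N,N')$ be the family of all pairs
\[
\Big(a,\ B\cap\prod_{l<k}V_l\Big)
\]
where $1\le k<\om$ and, for some elements $(z_l,t_l)$ of $T(N,N')\cup\Pi_N$ with $z_l\in Z$,
\begin{itemize}
\item $a$ is a box at $\bar z$, and $a\subs B\in N\cap\mc P(\om^k)$,
\item $V_l$ is an open neighborhood of $t_l$ in $X^*$ for each $l<k$.
\end{itemize}
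This family is $(N,N')$-inseparable. Clauses (a) and (b) of Definition \ref{df:insep} are
immediate. For (c), if $a\subs A\in N$, then $\bar t\in\overline{A\cap B}$ by Claim
\ref{cl:good}, and so $A$ meets $B\cap\prod_lV_l$.

\subsection*{The dense sets}

In Case 1 let $\mc D_w=\mbb P$ for all $w$. The rest of this subsection concerns Case 2.

Let $p=\seq{N_\xi:\xi\le\eta}\in\mbb P$ and $\Psi\subs X$. We define a function
\[
f_{p,\Psi}:\{z\in X\cap N_\eta:\rk(z)\ge\gamma(N_0)\}\to 2,
\]
which will serve as a guess at the characteristic function of a cone. No point $z$ of the domain
is in $N_0$, so $z\in N_{\xi+1}\setm N_\xi$ for a unique $\xi$. The definition is by recursion
on $\xi$.
\begin{itemize}
\item If $\pi_{N_\xi}(z)\ne\infty$, let $f_{p,\Psi}(z)=f_{p,\Psi}(\pi_{N_\xi}(z))$. The right
side is already defined, by Claim \ref{cl:proj}.
\item If $\pi_{N_\xi}(z)=\infty$, let $f_{p,\Psi}(z)=1$ iff the closure of
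$T(N_\xi,N_{\xi+1})(z)$ meets $\Psi$.
\end{itemize}
For a model $N$ put
\[
g(N,\Psi)=\bigcup\{f_{p,\Psi}:p\in\mbb P,\ p(0)=N\}\subs X\times2,
\]
and call $N$ {\em $\Psi$-stable} if $g(N,\Psi)$ is a function.

An {\em interval} of a chain is a part $\seq{N_\xi:\eta_0\le\xi\le\eta_1}$ of it, reindexed so
as to be an element of $\mbb P$. The interval is {\em above $\zeta$} if $\eta_0\ge\zeta$. For
$\Psi\subs X$ and $\zeta<\om_1$, let $\mc D_{(\Psi,\zeta)}$ be the set of all $p\in\mbb P$
satisfying at least one of the following.
\begin{enumerate}[(D1)]
\item $p(\xi)$ is $\Psi$-stable for some $\xi\ge\zeta$.
\item There is no compact open $V\subs X$ whose characteristic function extends $f_{q,\Psi}$ for
all intervals $q$ of $p$ above $\zeta$.
\end{enumerate}
For all other $w$ let $\mc D_w=\mbb P$.

\begin{claim}
$\mc D_{(\Psi,\zeta)}$ is dense in $\mbb P$.
\end{claim}

\begin{proof}
Let $p\in\mbb P$. We may assume that $\zeta\in\dom(p)$. If some $\Psi$-stable model has $p$ as an
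element, append it to $p$ to get (D1). Otherwise choose, by recursion on $n<\om$, a model $N^n$
containing $p$ and all objects chosen earlier, conditions $q^0_n,q^1_n\in\mbb P$ with first
model $N^n$, and a point $z_n$, such that
\[
f_{q^0_n,\Psi}(z_n)=0\quad\text{and}\quad f_{q^1_n,\Psi}(z_n)=1.
\]
This is possible because $N^n$ is not $\Psi$-stable. The points $z_n$ are distinct, as
$z_n\in N^{n+1}\setm N^n$.

Compact scattered spaces are sequentially compact, so some subsequence of $\seq{z_n:n<\om}$
converges in $X^*$. Let $e:\om\to2$ take both values infinitely often along this subsequence.
Then no compact open $V\subs X$ satisfies $z_n\in V\Leftrightarrow e(n)=1$ for all $n$. Hence the chain
\[
p\concat q_0^{e(0)}\concat q_1^{e(1)}\concat\cdots,
\]
followed by the union of its models, is an extension of $p$ satisfying (D2).
\end{proof}

\subsection*{A cone outside the model}

In both cases apply Theorem \ref{tm:chain} to the families and dense sets defined above. We get
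a chain $\seq{N_\xi:\xi<\om_1}$ with union $M$. By a suitable choice of $F$, the set $M$ is
closed under $T(\cdot,\cdot)$ and, in Case 2, under $g(\cdot,\cdot)$. Write
\[
T_\xi=T(N_\xi,N_{\xi+1}),\qquad\mc R_\xi=\mc R(N_\xi,N_{\xi+1}),\qquad
Z_\xi=X\cap(N_{\xi+1}\setm N_\xi).
\]

We have $M\prec H_\theta$, $|M|=\om_1$ and $\om_1\subs M$. So each element of $M$ of size at most
$\om_1$ is a subset of $M$. In particular $X\cap M$ is open, and each of its points has a
neighborhood base included in $M$.

Let $\delta=\sup(M\cap\lambda)$. Thus $\delta=\lambda$ in Case 1, and
$\delta=M\cap\om_2<\om_2$ in Case 2. In both cases $I_{<\delta}\subs M$, and we can pick
\[
x\in I_\delta\setm M.
\]
Put $U=U(x)$. Note that $U\cap M=U\setm\{x\}$.

For $1\le k<\om$ and $J\subs k$ let
\[
A_{k,J}=\{s\in\om^k:s(l)\in U\text{ for all }l\in J\}.
\]
By Theorem \ref{tm:chain}(2) there is $\zeta<\om_1$ such that, for $\xi\ge\zeta$, no member of
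$\mc R_\xi\cap M$ is separated by $\om\setm U$ or by any $A_{k,J}$.

\begin{claim}\label{cl:same}
Let $\xi\ge\zeta$, $z\in Z_\xi$ and $t\in X\cap M$. If $t\in T_\xi(z)$ or $t=\pi_{N_\xi}(z)$, then
$z\in U$ iff $t\in U$.
\end{claim}

\begin{proof}
Suppose not. As $U$ is clopen, there are $n<\om$ and an open neighborhood $V\in M$ of $t$ such
that one of the sets $a_z\setm n$ and $V$ is included in $U$ and the other is disjoint from $U$.
Then $(a_z\setm n,\ \om\cap V)\in\mc R_\xi\cap M$ is separated by $A_{1,\{0\}}=\om\cap U$ or by
$\om\setm U$.
\end{proof}

\begin{claim}\label{cl:large}
If $\xi\ge\zeta$, $z\in Z_\xi\cap U$ and $\pi_{N_\xi}(z)=\infty$, then $|T_\xi(z)|=\om_2$.
\end{claim}

\begin{proof}
We first show that $(T_\xi\cap M)\cup\{(z,x)\}$ is $N_\xi$-good. Take elements $(z_l,t_l)$,
$l<k$, of this set, and put $J=\{l:t_l=x\}$. Let $B\in N_\xi\cap\mc P(\om^k)$ include a box $a$
at $\bar z$. For $l\in J$ we have $z_l=z\in U$, so after shrinking $a$ we may assume that
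$a\subs A_{k,J}$. Let $W_l$ be an open neighborhood of $t_l$ for each $l<k$. We must show that
$B$ meets $\prod_lW_l$.

For $l\notin J$ choose an open set $V_l\in M$ with $t_l\in V_l\subs W_l$. For $l\in J$, the
compact set $U\setm W_l$ is a subset of $M$, so it is covered by a finite union $K_l$ of cones
$U(y)$ with $y\in M$. Put $V_l=X^*\setm K_l$. Then $V_l\in M$ is an open neighborhood of
$\infty$, and $V_l\cap U\subs W_l$.

Using $(z,\infty)\in\Pi_{N_\xi}$ in the coordinates from $J$, we see that
\[
\Big(a,\ B\cap\prod_{l<k}V_l\Big)\in\mc R_\xi\cap M.
\]
Since $A_{k,J}$ does not separate this pair, there is $s\in A_{k,J}\cap B\cap\prod_lV_l$. Then
$s\in B\cap\prod_lW_l$, as required.

Now suppose that $|T_\xi(z)|\le\om_1$. Then $T_\xi(z)\subs M$, so $x\notin T_\xi(z)$. Since
$T_\xi$, $N_\xi$ and $z$ belong to $M$, a set $T'$ as in $(*)$ can be found in $M$. But then
$T'\subs T_\xi\cap M$, and so $T'\cup\{(z,x)\}$ is $N_\xi$-good. This contradicts $(*)$.
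\end{proof}

\begin{claim}\label{cl:S}
There is $S\in M$ such that $S\subs X$, $|S|=\om_2$ and $S\cap M\subs U$.
\end{claim}

\begin{proof}
Let $Y=\{z\in U\cap M:\rk(z)\ge\gamma(N_\zeta)\}$. This set is nonempty, because
$\gamma(N_\zeta)<\delta$. It is disjoint from $N_\zeta$, because its points have rank less than
$\lambda$. Let $\xi$ be least such that $Y$ meets $N_{\xi+1}$, and pick $z\in Y\cap N_{\xi+1}$.
Then $\xi\ge\zeta$, $Y\cap N_\xi=\empt$ and $z\in Z_\xi$.

If $\pi_{N_\xi}(z)\ne\infty$, then $\pi_{N_\xi}(z)\in Y\cap N_\xi$ by Claims \ref{cl:proj} and
\ref{cl:same}, which is impossible. So $\pi_{N_\xi}(z)=\infty$, and $S=T_\xi(z)$ works by Claims
\ref{cl:large} and \ref{cl:same}.
\end{proof}

This finishes Case 1. Indeed, $S$ meets $I_\lambda$, so by elementarity $S\cap M$ meets
$I_\lambda$, whereas $U\cap I_\lambda=\{x\}$ and $x\notin M$.

From now on we are in Case 2. Every set $S$ as in Claim \ref{cl:S} satisfies
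\begin{equation}\label{eq:S}
x\in\overline S\quad\text{and}\quad\overline S\cap X\cap M\subs U.
\end{equation}
For the first statement, note that by elementarity the ranks of the points of $S\cap M\subs U$
are unbounded in $\delta$. On the other hand, if $W$ is an open neighborhood of $x$, then the
ranks in the compact set $U\setm W$ are bounded below $\delta$. The second statement holds
because $(X\cap M)\setm U$ is open and disjoint from $S$.

Fix one such $S$ and let $\Psi=\overline S\cap X$. Then $\Psi\in M$. Let $\chi_U:X\to2$ be the
characteristic function of $U$.

\begin{claim}\label{cl:guess}
If $q$ is an interval of $\seq{N_\xi:\xi<\om_1}$ above $\zeta$, then $f_{q,\Psi}\subs\chi_U$.
\end{claim}

\begin{proof}
We compare the two functions at $z\in Z_\xi\cap\dom(f_{q,\Psi})$, by induction on $\xi\ge\zeta$.
If $\pi_{N_\xi}(z)\ne\infty$, use Claim \ref{cl:same} and the inductive hypothesis. So let
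$\pi_{N_\xi}(z)=\infty$.

Suppose that $z\in U$. By Claims \ref{cl:large} and \ref{cl:same}, we can apply \eqref{eq:S} to
$T_\xi(z)$ as well as to $S$. Hence $x\in\overline{T_\xi(z)}\cap\Psi$, and $f_{q,\Psi}(z)=1$.

Conversely, suppose that $\overline{T_\xi(z)}\cap\Psi\ne\empt$. By elementarity this set contains
a point $y\in M$, and $y\in U$ by \eqref{eq:S}. So $U\cap M$ is an open neighborhood of $y$, and
it contains some $t\in T_\xi(z)$. Claim \ref{cl:same} now gives $z\in U$.
\end{proof}

Since $(\Psi,\zeta)\in M$, an initial segment of our chain belongs to $\mc D_{(\Psi,\zeta)}$. By
Claim \ref{cl:guess} it does not satisfy (D2). Hence $N_\xi$ is $\Psi$-stable for some
$\xi\ge\zeta$.

Let $\gamma=\gamma(N_\xi)<\delta$. Each point of $I_\gamma$ is in $M$, and so it is in the domain
of $f_{q,\Psi}$ for some interval $q$ beginning with $N_\xi$. By Claim \ref{cl:guess}, the
function $g(N_\xi,\Psi)\in M$ agrees with $\chi_U$ on $I_\gamma$. Thus $U\cap I_\gamma\in M$. But
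$x$ is the unique point of largest rank in the closure of $U\cap I_\gamma$. Therefore $x\in M$,
and this contradiction completes the proof of Theorem \ref{tm:sep}.
\end{proof}

Taking $\lambda=\om_2$ and $\lambda=\om_1$, we obtain:

\begin{corollary}[PFA]\label{cr:thin}
Every separable LCS space of width at most $\om_1$ has height less than $\om_2$. In particular,
there is no thin-very tall space. Moreover, neither $\seq\om_{\om_1}\concat\seq{\om_2}$ nor
$\seq\om\concat\seq{\om_1}_{\om_1}\concat\seq{\om_2}$ is the cardinal sequence of an LCS space.
\end{corollary}

\begin{remark}
The bound on the width is needed. Under PFA there is a sequence of $\om_2$ subsets of $\om$
which is strictly increasing modulo finite sets, and it yields a separable LCS space whose
derivative is homeomorphic to the ordinal $\om_2$.
\end{remark}

In the Cohen and random models no LCS space has $\om_2$ countable levels, whatever the sizes of
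the other levels \cite{JSSS04,Ku}. Our proof needs points of character at most $\om_1$, so it
leaves the following open.

\begin{problem}
Does PFA imply that every LCS space has at most $\om_1$ countably infinite levels?
\end{problem}

\section{A construction of LCS spaces of width $\om_1$}\label{sc:constr}

An ideal $\mc I$ of countable subsets of a set $S$, containing all finite subsets, is a
{\em P-ideal} if any countably many members of $\mc I$ are included modulo finite sets in a single
member. The {\em P-ideal dichotomy} (PID) says that for each such $\mc I$, either there is an
uncountable $H\subs S$ with $[H]^\om\subs\mc I$, or $S$ is a countable union of sets having no
infinite subset in $\mc I$.

By an {\em $\alpha$-space} we mean an LCS space of height $\alpha$ all of whose nonempty levels
have size $\om_1$.

\begin{theorem}\label{tm:wide}
Assume PID and $\mathfrak b>\om_1$. Then there is an $\alpha$-space whenever $0<\alpha<\om_3$.
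\end{theorem}

We assume PID and $\mathfrak b>\om_1$ throughout this section. Write $H\perp\mc G$ if $H\cap G$ is
finite for all $G\in\mc G$.

\begin{observation}\label{obs:b}
Let $|\mc G|\le\om_1$. For $n<\om$ let $H_n\perp\mc G$, and let $H_n$ be the union of the pairwise
disjoint sets $H_{n,k}$, $k<\om$. Then there is $h:\om\to\om$ such that
\[
\bigcup\{H_{n,k}:n<\om,\ k\ge h(n)\}\perp\mc G.
\]
\end{observation}

\begin{proof}
For $G\in\mc G$ choose $h_G:\om\to\om$ such that $G\cap H_{n,k}=\empt$ for all $k\ge h_G(n)$. Let
$h$ eventually dominate every $h_G$.
\end{proof}

\begin{lemma}\label{lm:select}
Let $\mc K$ be a family of $\om_1$ pairwise disjoint sets of size $\om_1$. Let $|\mc F|\le\om_1$,
and assume that $K\perp\mc F$ for each $K\in\mc K$. Then there is an uncountable
$H\subs\bigcup\mc K$ with $H\perp\mc F\cup\mc K$.
\end{lemma}

\begin{proof}
Let $\mc I$ consist of the countable sets $I\subs\bigcup\mc K$ with $I\perp\mc F\cup\mc K$.
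Observation \ref{obs:b}, applied with pieces of size at most one, shows that $\mc I$ is a P-ideal.
So it is enough to exclude the second alternative of PID.

Let $\bigcup\mc K=\bigcup_{m<\om}S_m$. For some $m$ there are distinct $K_n\in\mc K$ and countably
infinite sets $H_n\subs S_m\cap K_n$, $n<\om$. By Observation \ref{obs:b} with $\mc G=\mc F$, we can
pick $s_n\in H_n$ such that $\{s_n:n<\om\}\perp\mc F$. This set has at most one point in each
member of $\mc K$. So it is an infinite subset of $S_m$ belonging to $\mc I$.
\end{proof}

As in \cite{MS22}, we will maintain a supply of uncountable closed discrete ``columns'' so that
the recursion can continue at limit stages. Here each column lies in a single level, and
Lemma \ref{lm:select} provides the finiteness needed for local compactness. The insertion of
shorter spaces at successor stages is the stepping-up device of \cite{JW78} and \cite{MS22}.

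\begin{proof}[Proof of Theorem \ref{tm:wide}]
In an $\varepsilon$-space no nonempty derivative is compact, since it has no finite top level. So
in the one-point compactification the point at infinity has rank $\varepsilon$.

We use induction on $\alpha$. A discrete space of size $\om_1$ is a $1$-space. The sum of $\om_1$
copies of the one-point compactification of an $\varepsilon$-space is an $(\varepsilon+1)$-space.

Now let $\alpha$ be a limit ordinal and $\mu=\cf(\alpha)\le\om_2$. Let $\seq{\alpha_\xi:\xi<\mu}$ be
strictly increasing, continuous and cofinal in $\alpha$, with $\alpha_0=0$. For $\xi<\mu$ we
construct a space $X_\xi$ with top level $L_\xi$, a cone $U(x)$ at each $x\in L_\xi$, and a partition
$\mc K_\xi$ of $L_\xi$ into $\om_1$ sets of size $\om_1$, called {\em columns}. We require:
\begin{enumerate}[(a)]
\item $X_\xi$ is an $(\alpha_\xi+1)$-space, and for $\eta<\xi$ the space $X_\eta$ is its open
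subspace $I_{\le\alpha_\eta}(X_\xi)$,
\item the cones $U(x)$, $x\in L_\xi$, are pairwise disjoint and cover
$X_\xi\setm\bigcup_{\eta<\xi}X_\eta$,
\item for distinct $K,K'\in\bigcup_{\eta\le\xi}\mc K_\eta$, there are only finitely many
$(x,x')\in K\times K'$ with $U(x)\cap U(x')\ne\empt$.
\end{enumerate}
The direct union of the $X_\xi$ is then an $\alpha$-space.

Let $X_0$ be discrete of size $\om_1$, with any partition $\mc K_0$ of the required kind. Suppose
that $0<\xi<\mu$ and that the earlier stages are done. Let $Y$ be the direct union of the
$X_\eta$, $\eta<\xi$, which is an LCS space. Put $L=\bigcup_{\eta<\xi}L_\eta$ and
$\mc K=\bigcup_{\eta<\xi}\mc K_\eta$. Since $\xi<\om_2$, we have $|\mc K|=\om_1$. For $K\in\mc K$ let
\[
F_K=\{y\in L\setm K:U(y)\cap U(x)\ne\empt\text{ for some }x\in K\},
\]
and let $\mc F=\{F_K:K\in\mc K\}$. By (c), $K\perp\mc F$ for every $K\in\mc K$. Call $H\subs L$
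{\em large} if, for each $\eta<\xi$, it has uncountably many points of rank at least $\alpha_\eta$.

\smallskip
\noindent{\bf Claim.} {\em There is a large $H\perp\mc F\cup\mc K$. If $\xi=\eta+1$, we can take
$H\subs L_\eta$.}
\smallskip

If $\xi=\eta+1$, apply Lemma \ref{lm:select} to $\mc K_\eta$ and $\mc F$. If $\cf(\xi)=\om_1$, take an
increasing sequence $\seq{\eta_i:i<\om_1}$ cofinal in $\xi$, and apply the lemma to a family
consisting of one column from each $\mc K_{\eta_i}$. The resulting set is large, since it meets each
column in a finite set. If $\cf(\xi)=\om$, take an increasing sequence $\seq{\eta_n:n<\om}$ cofinal
in $\xi$. The lemma gives uncountable sets $H_n\subs L_{\eta_n}$ with $H_n\perp\mc F\cup\mc K$. Split
each $H_n$ into $\om$ uncountable pieces and apply Observation \ref{obs:b}. This proves the Claim.

\smallskip
For each $x\in L$, the cone $U(x)$ meets $U(y)$ for only finitely many $y\in H$. The cones $U(x)$,
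$x\in L$, cover $Y$ by (b). So the family $\{U(y):y\in H\}$ is locally finite in $Y$.

Next we choose pairwise disjoint large sets $H^\nu\subs H$, $\nu<\om_1$, such that the cones $U(y)$,
$y\in\bigcup_\nu H^\nu$, are pairwise disjoint. To do so, list the pairs
$(\nu,\eta)\in\om_1\times\xi$ in type $\om_1$, each of them uncountably often. At a step assigned to
$(\nu,\eta)$, put into $H^\nu$ a point of $H$ of rank at least $\alpha_\eta$ whose cone misses all
cones chosen earlier. This is possible because only countably many points of $H$ are excluded.

Let $O_\nu=\bigcup\{U(y):y\in H^\nu\}$. By local finiteness, $Y$ is the topological sum of the sets
$O_\nu$ and of $Y\setm\bigcup_\nu O_\nu$. We obtain $X_\xi$ by replacing each summand $O_\nu$ with a
compact space $C_\nu$ which has $O_\nu$ as an open subspace.

\smallskip
\noindent{\bf Case 1.} {\em $\xi$ is a limit ordinal.}

Let $C_\nu=O_\nu\cup\{x_\nu\}$ be the one-point compactification. As $H^\nu$ is large,
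$\rk(x_\nu)=\alpha_\xi$.

\smallskip
\noindent{\bf Case 2.} {\em $\xi=\eta+1$.}

Write $\alpha_\xi=\alpha_\eta+\varepsilon$, so that $0<\varepsilon<\alpha$. By the inductive
hypothesis there is an $\varepsilon$-space whose set of isolated points is $H^\nu$. Let $Z$ be its
one-point compactification, let $O_\nu\cup\{\infty\}$ be that of $O_\nu$, and put
\[
C_\nu=\bigcup_{y\in H^\nu}\big(\{y\}\times U(y)\big)\ \cup\ \big((Z\setm H^\nu)\times\{\infty\}\big).
\]
This is a closed subset of $Z\times(O_\nu\cup\{\infty\})$, and we identify its first part with $O_\nu$.
The set
\[
Z'=\{(y,y):y\in H^\nu\}\cup\big((Z\setm H^\nu)\times\{\infty\}\big)
\]
is closed in $C_\nu$, and the first projection maps it homeomorphically onto $Z$. The points $(y,y)$
have rank $\alpha_\eta$ and are dense in $Z'$, while the points outside $Z'$ have smaller rank. Hence
$C_\nu^{(\alpha_\eta)}=Z'$. So the levels of $C_\nu$ with index in $[\alpha_\eta,\alpha_\xi)$ have size
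$\om_1$, and its top level consists of a single point $x_\nu$ of rank $\alpha_\xi$.

\smallskip
In both cases put $L_\xi=\{x_\nu:\nu<\om_1\}$ and $U(x_\nu)=C_\nu$, and split $L_\xi$ into columns
arbitrarily. Then (a) and (b) hold. For two new columns, (c) follows from (b). Let $K$ be an old
column. If $x\in K$ and $U(x)\cap U(x_\nu)\ne\empt$, then $U(x)$ meets $U(y)$ for some
$y\in H^\nu\cap(K\cup F_K)$. The set $H\cap(K\cup F_K)$ is finite. Each of its points $y$ lies in at
most one $H^\nu$, and by (b) and (c) for the earlier stages, $U(y)$ meets $U(x)$ for only finitely
many $x\in K$. So there are only finitely many such pairs $(x,x_\nu)$, and (c) holds.
\end{proof}

\section{The characterizations}\label{sc:char}

\subsection*{Sequences of small cardinals}

We need the following ZFC results. Items (1)--(3) are \cite[Lemmas 1--3]{JW}, item (4) is a special
case of \cite[Theorem 9]{JW}, and item (5) is \cite[Lemma 2.2]{JSW}.

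\smallskip
\noindent{\bf Theorem.} {\em
\begin{enumerate}[(1)]
\item If $s\in\mc C(\delta)$, then $|\delta|\le2^{s(0)}$.
\item If $s\in\mc C(\delta)$ and $\alpha+1<\delta$, then $s(\alpha+1)\le s(\alpha)^\om$.
\item If $s\in\mc C(\delta)$ and $C$ is cofinal in a limit ordinal $\beta<\delta$, then
$s(\beta)\le\prod_{\alpha\in C}s(\alpha)$.
\item If $0<\delta<\om_2$, then every $s:\delta\to\{\om,\om_1\}$ with $s(0)=\om$ is in $\mc C(\delta)$.
\item If $s\in\mc C(\alpha)$, $t\in\mc C(\beta)$ and $t(0)\le s(\nu)$ for all $\nu<\alpha$, then
$s\concat t\in\mc C(\alpha+\beta)$.
\end{enumerate}}

\begin{proof}[Proof of Theorem \ref{tm:main}]
We may assume that $\delta>0$. Let $s$ be the cardinal sequence of an LCS space $X$. By (1),
$|\delta|\le2^{\om_1}=\om_2$. If $s(\alpha)=\om$, then $X^{(\alpha)}$ is a separable LCS space of
width at most $\om_1$. By Corollary \ref{cr:thin} its height is less than $\om_2$, and so
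$\delta<\alpha+\om_2$.

Conversely, let $s$ satisfy both conditions. If $s=\seq{\om_1}_\delta$, use Theorem \ref{tm:wide}.
Otherwise $s=\seq{\om_1}_\alpha\concat t$, where $t(0)=\om$ and $t$ has length less than $\om_2$. Then
$s\in\mc C(\delta)$ by Theorem \ref{tm:wide}, (4) and (5).
\end{proof}

\subsection*{Sequences of uncountable regular cardinals}

Families of the following kind go back to Baumgartner \cite{Ba}, and their use for producing wide
levels to Baumgartner and Shelah \cite{BS}. We claim no novelty for the lemma, and prove it for
completeness.

\begin{lemma}[PFA]\label{lm:sad}
There are $\om_2$ uncountable subsets of $\om_1$ with pairwise finite intersections.
\end{lemma}

\begin{proof}
Let $\mc K$ be a partition of $\om_1$ into $\om_1$ uncountable sets. By recursion on $\beta<\om_2$, use
Lemma \ref{lm:select} to choose an uncountable set $A_\beta\subs\om_1$ with
$A_\beta\perp\mc K\cup\{A_\alpha:\alpha<\beta\}$.
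\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:regular}]
Necessity follows from (2) and (3) by induction on $\beta>\alpha$, since $\cf(\beta)\le\om_1$ for
$\beta<\om_2$.

For sufficiency, note that $2^{\om_1}=\om_2$ and the Singular Cardinal Hypothesis give
$\kappa^{\om_1}=\max(\kappa,\om_2)$ for every uncountable regular $\kappa$. So our assumption says that
\begin{equation}\label{eq:dec}
\kappa_\beta\le\max(\kappa_\alpha,\om_2)\quad\text{for }\alpha<\beta<\om_2.
\end{equation}

We adapt the construction of \cite[Theorem 4.4(1)]{MS24}. By Theorem \ref{tm:wide} there are pairwise
disjoint $\om_2$-spaces $Y_\sigma$, $\sigma<\om_1$. Let
\[
P=\{(\beta,\nu):0<\beta<\om_2,\ \kappa_\beta\ge\om_2,\ \nu<\om_2\}.
\]
By Lemma \ref{lm:sad} there are uncountable sets $A_p\subs\om_1$, $p\in P$, with pairwise finite
intersections. For $p=(\beta,\nu)\in P$ and $\sigma\in A_p$ choose a cone $V_{p,\sigma}$ at a point of
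$Y_\sigma$ of rank less than $\beta$. Do this so that, for fixed $p$, each rank below $\beta$ is used
infinitely often.

Add the elements of $P$ as new points to the topological sum of the $Y_\sigma$. The basic
neighborhoods of $p$ are the sets
\[
\{p\}\cup\bigcup\{V_{p,\sigma}:\sigma\in A_p\setm e\},\qquad e\in[\om_1]^{<\om}.
\]
They are compact, and the resulting space $X$ is Hausdorff by the choice of the $A_p$. The point
$(\beta,\nu)$ has rank $\beta$. So $X$ is an LCS space of height $\om_2$ with $|I_0(X)|=\om_1$ and
$|I_\beta(X)|=\min(\kappa_\beta,\om_2)$ for $0<\beta<\om_2$.

Finally, form the sum of $X$, a discrete space of size $\kappa_0$, and $\kappa_\beta$ copies of a
$(\beta+1)$-space for each $\beta$ with $\kappa_\beta>\om_2$. By \eqref{eq:dec}, these copies contribute
nothing to level $\alpha$ if $\kappa_\alpha\le\om_2$, and exactly $\kappa_\alpha$ points otherwise. Hence
the sum has cardinal sequence $\seq{\kappa_\alpha:\alpha<\om_2}$.
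\end{proof}

Theorems \ref{tm:main} and \ref{tm:regular} do not cover sequences taking both of the values $\om$ and
$\om_2$. For these, Theorem \ref{tm:sep} gives a necessary condition, and we do not know whether it is
sufficient.

\begin{problem}
Assuming PFA, which sequences $s:\om_2\to\{\om,\om_1,\om_2\}$ belong to $\mc C(\om_2)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ARS} U. Abraham, M. Rubin and S. Shelah, {\em On the consistency of some partition theorems for
continuous colorings, and the structure of $\aleph_1$-dense real order types}, Ann. Pure Appl. Logic 29
(1985), 123--206.

\bibitem{AT} U. Abraham and S. Todor\v{c}evi\'c, {\em Partition properties of $\om_1$ compatible with CH},
Fund. Math. 152 (1997), 165--181.

\bibitem{Ba} J. E. Baumgartner, {\em Almost-disjoint sets, the dense set problem and the partition
calculus}, Ann. Math. Logic 9 (1976), 401--439.

\bibitem{BS} J. E. Baumgartner and S. Shelah, {\em Remarks on superatomic Boolean algebras}, Ann. Pure
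Appl. Logic 33 (1987), 109--129.

\bibitem{Je} T. Jech, {\em Set Theory}, third edition, Springer, 2003.

\bibitem{JSSS03} I. Juh\'asz, S. Shelah, L. Soukup and Z. Szentmikl\'ossy, {\em A tall space with a small
bottom}, Proc. Amer. Math. Soc. 131 (2003), 1907--1916.

\bibitem{JSSS04} I. Juh\'asz, S. Shelah, L. Soukup and Z. Szentmikl\'ossy, {\em Cardinal sequences and
Cohen real extensions}, Fund. Math. 181 (2004), 75--88.

\bibitem{JSW} I. Juh\'asz, L. Soukup and W. Weiss, {\em Cardinal sequences of length $<\om_2$ under GCH},
Fund. Math. 189 (2006), 35--52.

\bibitem{JW78} I. Juh\'asz and W. Weiss, {\em On thin-tall scattered spaces}, Colloq. Math. 40 (1978),
63--68.

\bibitem{JW} I. Juh\'asz and W. Weiss, {\em Cardinal sequences}, Ann. Pure Appl. Logic 144 (2006), 96--106.

\bibitem{Ju} W. Just, {\em Two consistency results concerning thin-tall Boolean algebras}, Algebra
Universalis 20 (1985), 135--142.

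\bibitem{KM} P. Koepke and J. C. Mart\'{\i}nez, {\em Superatomic Boolean algebras constructed from
morasses}, J. Symbolic Logic 60 (1995), 940--951.

\bibitem{Ku} K. Kunen, {\em Compact scattered spaces in forcing extensions}, Fund. Math. 185 (2005),
261--266.

\bibitem{Ma} J. C. Mart\'{\i}nez, {\em A forcing construction of thin-tall Boolean algebras}, Fund. Math.
159 (1999), 99--113.

\bibitem{MS22} J. C. Mart\'{\i}nez and L. Soukup, {\em Constructions of Lindel\"of scattered P-spaces},
arXiv:2111.05038.

\bibitem{MS24} J. C. Mart\'{\i}nez and L. Soukup, {\em Cardinal sequences of Lindel\"of scattered
P-spaces}, arXiv:2411.17791.

\bibitem{So} L. Soukup, {\em Wide scattered spaces and morasses}, arXiv:1006.1720.

\bibitem{To89} S. Todor\v{c}evi\'c, {\em Partition Problems in Topology}, Contemp. Math. 84, Amer. Math.
Soc., 1989.

\bibitem{To00} S. Todor\v{c}evi\'c, {\em A dichotomy for P-ideals of countable sets}, Fund. Math. 166
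(2000), 251--267.

\bibitem{Vi} M. Viale, {\em The proper forcing axiom and the singular cardinal hypothesis}, J. Symbolic
Logic 71 (2006), 473--479.

\end{thebibliography}

\end{document}
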